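# A short proof of Nguyen's formula for the regularity of a complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. D. Nguyen proved that a bounded complex $L$ satisfies $\operatorname{reg}L=\sup_i\{\operatorname{reg}H_i(L)-i\}$ under a condition on the depths and dimensions of its homology modules. We prove this with one long exact sequence. The argument also determines the Hilbert function of every local cohomology module of $L$. We show how the hypothesis must be read when an intermediate homology module is zero, and we determine exactly which depths and dimensions force the formula.

## 1. Introduction

Let $R$ be a standard graded algebra over a field $k$, with graded maximal ideal $\mathfrak m$. Throughout, $L$ is a complex of graded $R$-modules whose homology modules $H_i=H_i(L)$ are finitely generated and almost all zero. Its Castelnuovo–Mumford regularity is
$$
\operatorname{reg}L=\sup\{n+\mu : H^n_{\mathfrak m}(L)_\mu\neq0\},
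\qquad H^n_{\mathfrak m}(L)=H_{-n}(\mathbf R\Gamma_{\mathfrak m}L),
$$
where $\sup\emptyset=-\infty$.

The main theorem of Nguyen's paper [N, Theorem 6.2] says that the condition
$$
\operatorname{depth}H_i\ \ge\ \dim H_{i+1}-1\qquad\text{for all } i<\sup\{j:H_j\ne0\} \tag{N}
$$
implies
$$
\operatorname{reg}L=\sup_{i}\{\operatorname{reg}H_i-i\}. \tag{1}
$$

### The hypothesis

Since depth is at most dimension, the inequalities in (N) chain together:
$$
\operatorname{depth}H_i-i\ \ge\ \dim H_{i+1}-(i+1)\ \ge\ \operatorname{depth}H_{i+1}-(i+1)\ \ge\ \cdots .
$$
This gives
$$
\operatorname{depth}H_i-i\ \ge\ \dim H_j-j\qquad\text{whenever } i<j \text{ and } H_i,H_j\ne0. \tag{C}
$$

The zero module needs care. If no zero homology module lies between two nonzero ones, the chain shows that (N) and (C) are equivalent. Under any convention with $\operatorname{depth}0\le\dim0$, it shows that (N) implies (C) for every $L$. With the usual conventions $\operatorname{depth}0=\infty$ and $\dim 0<0$, however, the chain breaks at a zero module, and the implication (N) $\Rightarrow$ (1) is **false** (Section 3).

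Condition (C) is exactly what the proof in [N] uses. That proof applies [N, Lemma 6.10], whose hypothesis is (C) for the top index $j$, to each truncation of $L$. So Nguyen's theorem is the implication (C) $\Rightarrow$ (1). We prove the following stronger statement.

**Theorem 1.** *If $L$ satisfies* (C), *then for every $n\in\mathbb Z$ there is an isomorphism of graded $k$-vector spaces*
$$
H^n_{\mathfrak m}(L)\ \cong\ \bigoplus_i H^{n+i}_{\mathfrak m}(H_i). \tag{2}
$$
*In particular,* (1) *holds.*

Condition (C) holds, with or without intermediate zeros, if every $H_j$ above the lowest nonzero one has dimension at most $1$. Indeed, for $i<j$ with $H_i,H_j\neq 0$ we then have $\operatorname{depth}H_i-i\ge -i\ge 1-j\ge\dim H_j-j$. Thus Theorem 1 also contains [N, Theorem 1.1].

### Previous work

The inequality $\le$ in (1) holds for all $L$; see Yanagawa [Y, §2]. Regularity bounds for Tor, assuming that the higher Tor modules have dimension at most one, are due to Caviglia [Ca], Eisenbud–Huneke–Ulrich [EHU] and Chardin [Ch]. Chardin and Divaani-Aazar [CD, Theorem 4.1] treated $\mathbf R\mathrm{Hom}_R(M,N)$ under Cohen–Macaulay hypotheses on the Ext modules.

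The only proof of the general theorem that I know is Nguyen's. It reduces to a polynomial ring over an infinite field and uses descriptions of regularity by minimal free resolutions and by Ext. It then has five steps:

1. Prove the case of dimension at most one (Lemma 6.4, Theorem 6.3).
2. Deduce a formula for regularity in terms of Koszul homology (Corollary 6.5).
3. Construct a system of parameters adapted to all terms, cycles, boundaries and homology modules (Lemma 6.8).
4. Bound the regularity of the top homology using partial Koszul regularities (Lemma 6.10).
5. Prove three inequalities by simultaneous descending induction.

### What is new

The proof in Section 2 needs none of these reductions or steps. It works from the definition of regularity and gives both inequalities in (1) at once. To my knowledge, the decomposition (2) under (C), the observation about zero modules, and the exact criterion in Theorem 2 are also new.

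The tools are standard, and the idea has precedents. Isomorphism (2) expresses the degeneration of the hypercohomology spectral sequence for local cohomology. Such a degeneration was used in special cases in [CD, proof of Theorem 4.1] and, in dual form, in [EHU]; see also [N, Remark 7.5(i)]. The observation here is that (C) forces it in general, and that seeing this requires no spectral sequence.

## 2. Proof of Theorem 1

We use two textbook facts.

**(a)** A short exact sequence of complexes of graded modules induces a long exact sequence in $H^*_{\mathfrak m}$, with degree-preserving maps. If a complex $A$ has no homology outside degree $s$, then $H^n_{\mathfrak m}(A)\cong H^{n+s}_{\mathfrak m}(H_s(A))$. These are formal properties of derived functors.

**(b)** If $M$ is a finitely generated graded module and $H^p_{\mathfrak m}(M)\ne0$, then $\operatorname{depth}M\le p\le\dim M$ [BS, Theorems 6.1.2 and 6.2.7].

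*Proof.* We prove (2) by induction on the number of nonzero $H_i$. If there are none, both sides vanish. Otherwise, let $s$ be the largest index with $H_s\ne0$, and put
$$
A=(\cdots\to L_{s+2}\to L_{s+1}\to\ker\partial_s\to0)\subseteq L,\qquad Q=L/A.
$$
The only homology of $A$ is $H_s$, in degree $s$. The homology of $Q$ is $H_i$ in degrees $i<s$ and zero elsewhere, so $Q$ satisfies (C). By (a) and induction,
$$
H^n_{\mathfrak m}(A)\cong H^{n+s}_{\mathfrak m}(H_s),\qquad
H^n_{\mathfrak m}(Q)\cong\bigoplus_{i<s}H^{n+i}_{\mathfrak m}(H_i).
$$

Every connecting map $H^n_{\mathfrak m}(Q)\to H^{n+1}_{\mathfrak m}(A)$ has zero source or zero target. For if both were nonzero, (b) would give an index $i<s$ with $H_i\neq0$ and
$$
\operatorname{depth}H_i-i\ \le\ n\ <\ n+1\ \le\ \dim H_s-s,
$$
contradicting (C). The long exact sequence therefore breaks into short exact sequences
$$
0\to H^n_{\mathfrak m}(A)\to H^n_{\mathfrak m}(L)\to H^n_{\mathfrak m}(Q)\to0.
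$$
These split as sequences of graded vector spaces, which proves (2). Putting $p=n+i$ in (2), we obtain
$$
\operatorname{reg}L=\sup\{p+\mu-i: H^p_{\mathfrak m}(H_i)_\mu\ne0\}=\sup_i\{\operatorname{reg}H_i-i\}.\qquad\blacksquare
$$

This completes the proof of Nguyen's theorem. The remaining sections concern the sharpness of its hypothesis.

## 3. An example with intermediate zero homology

Write $(\Sigma^l X)_q=X_{q-l}$ for the homological shift and $X(a)$ for the shift of internal degree. The definition of regularity gives
$$
\operatorname{reg}\Sigma^lX(a)=\operatorname{reg}X-a-l.
$$

Let $S_e=k[x_1,\dots,x_e]$. It is Cohen–Macaulay of dimension $e$ and has regularity $0$. For $2\le c\le e$, let $T_{c,e}$ be the Koszul complex of $x_1,\dots,x_c$ over $S_e$ with its top term $S_e(-c)$ deleted:
$$
T_{c,e}:\qquad 0\to S_e(-c+1)^{c}\to\cdots\to S_e(-1)^{c}\to S_e\to0.
$$
The full Koszul complex resolves $S_e/(x_1,\dots,x_c)$. Hence $T_{c,e}$ has exactly two nonzero homology modules,
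$$
H_0(T_{c,e})=S_e/(x_1,\dots,x_c),\qquad H_{c-1}(T_{c,e})\cong S_e(-c).
$$
They are Cohen–Macaulay of dimensions $e-c$ and $e$.

Filter $T_{c,e}$ by the subcomplexes consisting of the terms in homological degrees at most $q$. The successive quotients are direct sums of copies of $\Sigma^qS_e(-q)$, which has regularity $0$. The long exact sequences in (a) now give
$$
\operatorname{reg}T_{c,e}\le0,\qquad\text{whereas}\qquad \operatorname{reg}H_{c-1}(T_{c,e})-(c-1)=1. \tag{3}
$$
So (1) fails for $T_{c,e}$.

For $c=e=3$, the homology is $H_0=k$, $H_1=0$ and $H_2=S_3(-3)$. Every inequality in (N) involves a zero module, and all of them hold if $\operatorname{depth}0=\infty$ and $\dim0<0$. Under those conventions, (N) is therefore not sufficient for (1).

## 4. Which depths and dimensions force the formula

The argument of Section 2 covers every case in which (1) follows from the depths and dimensions of the homology modules alone.

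**Theorem 2.** *Fix a field $k$, a nonempty finite set $J\subset\mathbb Z$, and integers $0\le t_i\le d_i$ for $i\in J$. Say that $L$ has type $(t,d)$ if $H_i=0$ for $i\notin J$, while for $i\in J$ the module $H_i$ is nonzero of depth $t_i$ and dimension $d_i$. The following are equivalent.*

1. *For all $i<j$ in $J$, either $t_i-i\ge d_j-j$ or $t_j-j\ge d_i-i+2$.*
2. *Every complex of type $(t,d)$ over every standard graded $k$-algebra satisfies the decomposition* (2).
3. *Every such complex satisfies the formula* (1).

*Proof.* Condition 1 says that the intervals $[t_i-i,\ d_i-i]$ and $[t_j-j-1,\ d_j-j-1]$ are disjoint for all $i<j$ in $J$. It therefore fails exactly when there are $i<j$ in $J$ and $n\in\mathbb Z$ with
$$
t_i\le n+i\le d_i\qquad\text{and}\qquad t_j\le n+1+j\le d_j. \tag{4}
$$

*1 implies 2.* Repeat the induction of Section 2. Condition 1 passes from $L$ to $Q$. If a connecting map had nonzero source and nonzero target, (b) would give (4) with $j=s$. So all connecting maps vanish, and (2) follows as before.

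*2 implies 3.* This is the last line of the proof of Theorem 1.

*3 implies 1.* Suppose that (4) holds for some $i<j$ and $n$. Put
$$
e=n+1+j,\qquad c=j-i+1.
$$
Then $e\in[t_j,d_j]$ and $e-c=n+i\in[t_i,d_i]$. In particular, $2\le c\le e$.

Let $R=S_r$, where $r=\max_{l\in J}d_l$. For $0\le q\le r$, regard $S_q$ as the $R$-module $R/(x_{q+1},\dots,x_r)$. It is still Cohen–Macaulay of dimension $q$ and regularity $0$, so (3) holds over $R$. Define
$$
L=\Sigma^iT_{c,e}\ \oplus\ \bigoplus_{l\in J}\Sigma^l\,(S_{t_l}\oplus S_{d_l})(i-l).
$$

The homology of $L$ vanishes outside $J$. For $l\in J$, the module $H_l(L)$ is a direct sum of Cohen–Macaulay modules whose dimensions lie in $[t_l,d_l]$ and include both endpoints. Hence $L$ has type $(t,d)$.

Every displayed summand of $L$ has regularity at most $-i$, so $\operatorname{reg}L\le-i$. On the other hand, $S_e(-c)$ is a direct summand of $H_j(L)$, so
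$$
\operatorname{reg}H_j(L)-j\ \ge\ c-j\ =\ 1-i.
$$
Thus (1) fails for $L$. $\blacksquare$
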